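\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfn}{\mathsf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Exact data for parabolic $p$-Laplacian systems]
{The exact class of data in Calder\'on--Zygmund estimates for parabolic
$p$-Laplacian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For parabolic $p$-Laplacian systems with measure data, the gradient lies in
weak $L^{p-N/(N+1)}$, but in general not in the strong space. We determine
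exactly the measures for which it does. The criterion is explicit, depends on
the cancellation in the datum, and holds for merely measurable coefficients and
all $p>2-\frac1{N+1}$. It yields a nonlinear Bourgain--Brezis inequality: the
Calder\'on--Zygmund estimate, false for general $L^1$ data, is true for
divergence-free ones. We also characterize the distributional data giving
$Du\in L^s$ for $s>p$, when the coefficients are in VMO.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
Let $E\subset\R^N$ be open, $N\ge2$, and $E_T=E\times(0,T)$. We ask for which
right-hand sides the solutions $u\colon E_T\to\R^k$ of
\begin{equation}\label{sys}
 \partial_tu-\Div\big(\sfa(x,t)|Du|^{p-2}Du\big)=\sff
\end{equation}
have their gradient in a given space. The coefficient is measurable, with
$0<C_o\le\sfa\le C_1$. For VMO coefficients, Andrade, B\"ogelein, Duzaar and
Moring \cite{ABDM} proved that
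\begin{equation}\label{abdm}
 \sff\in L^q_\loc\ \Longrightarrow\ Du\in L^s_\loc,\qquad
 s=\frac{q(N(p-1)+p)}{N+2-q},
\end{equation}
whenever $p<s<\infty$. Our main concern is the endpoint $q=1$ of this scale,
where the implication is false. Put
\[
 s_o=p-\frac N{N+1},\qquad \gamma=\frac{N+2}{N+1},\qquad \kappa=N(p-2)+p.
\]
For $z=(x,t)$ let $K_\rho(z)=B_\rho(x)\times(t-\rho^\kappa,t+\rho^\kappa)$.
Given an $\R^k$-valued Radon measure $\sff$ and $U\Subset E_T$, we define for
large $j$
\[
 Y_j(U)=\frac1{|K_{\rho_j}|}\iint_U\big|\sff(K_{\rho_j}(z))\big|^\gamma\,dz,
 \qquad \rho_j=2^{-j}.
\]
Note that $Y_j$ involves the net mass of $\sff$, and not its total variation.
As usual for measure data we work with solutions obtained as limits of
approximations (SOLA); see Definition~\ref{def}.

\begin{theorem}\label{main}
Let $p>2-\frac1{N+1}$ and $\frac1\gamma<\theta<\infty$. Let $u$ be a SOLA of
\eqref{sys} with a Radon measure $\sff$. The following are equivalent.
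\begin{itemize}
\item[(a)] $|Du|$ belongs to the Lorentz space $L^{s_o,\theta s_o}_\loc(E_T)$.
\item[(b)] $\sum_jY_j(U)^\theta<\infty$ for every $U\Subset E_T$.
\item[(c)] There are $g\in L^1_\loc(W^{1,1}_\loc)$ and $F$ with
$|Dg|+|F|\in L^{s_o,\theta s_o}_\loc(E_T)$ and
\begin{equation}\label{dec}
 \sff=\partial_tg+\Div\big(|F|^{p-2}F\big).
\end{equation}
\end{itemize}
In particular, $Du\in L^{s_o}_\loc(E_T)$ if and only if $\sum_jY_j(U)<\infty$
for every $U\Subset E_T$.
\end{theorem}

A quantitative version, which compares the two sides level by level, is
Proposition~\ref{prop}. Condition (b) is automatic under a differential
constraint. Following Van Schaftingen \cite{VS}, an operator
$\mathbb L=\sum_{|\alpha|=l}L_\alpha\partial_x^\alpha$ with constant matrices
$L_\alpha$ is \emph{cocanceling} if $\bigcap_\alpha\ker L_\alpha=\{0\}$. The
model case is $\mathbb L=\Div$ with $k=N$.

\begin{theorem}\label{bb}
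In the setting of Theorem~\ref{main}, let $\mathbb L\sff=0$ for a cocanceling
$\mathbb L$. Then \textup{(a)} holds for every $\theta>\frac1\gamma$. If
moreover $u$ is a weak solution in $\R^{N+1}$ that vanishes for $t\le0$ and
lies in $L^p(0,T;W^{1,p}(\R^N))$ for all $T$, then
\begin{equation}\label{bbineq}
 \iint_{\R^{N+1}}|Du|^{p-\frac N{N+1}}\,dxdt
 \le C\bigg[\iint_{\R^{N+1}}|\sff|\,dxdt\bigg]^{\frac{N+2}{N+1}},
\end{equation}
with $C=C(N,k,p,C_o,C_1,\mathbb L)$.
\end{theorem}

The decomposition \eqref{dec} is also the exact condition in the range of
\eqref{abdm}. As in \cite{AM,ABDM}, we write $\sfa\in\mathrm{VMO}$ if
$\mathsf v(R)\to0$ as $R\downarrow0$. Here $\mathsf v(R)$ is the supremum of
the mean oscillations of $\sfa$ on cylinders
$B_\rho(x)\times(t-\vartheta,t+\vartheta)\Subset E_T$ with $\rho\le R$ and
$\vartheta\le R^2$.

\begin{theorem}\label{above}
Let $p>\frac{2N}{N+2}$, $p<s<\infty$ and $\sfa\in\mathrm{VMO}$. Let
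$u\in L^p_\loc(W^{1,p}_\loc)$ solve \eqref{sys}, where $\sff$ is any
distribution. Then $Du\in L^s_\loc(E_T)$ if and only if \eqref{dec} holds with
$g\in L^p_\loc(W^{1,p}_\loc)$ and $|Dg|+|F|\in L^s_\loc(E_T)$.
\end{theorem}

Thus in both regimes the admissible data form a vector space, which depends
neither on the coefficient nor on the solution.

\subsection{Sharpness of results}
The bound on $p$ in Theorem~\ref{main} is equivalent to $s_o>1$. For a Dirac
mass, $Y_j$ is eventually a positive constant. This agrees with the Barenblatt
solution, whose gradient lies only in weak $L^{s_o}$.

For $p\ge2$, Theorem~\ref{bb} fails for every $\theta<\frac1\gamma$, so $s_o$
cannot be raised either. Indeed, let $\sfa\equiv1$ and let
$V=\psi(|x|,t)(-x_2,x_1,0,\dots,0)\ne0$ be smooth with compact support. Its
right-hand side in \eqref{sys} is bounded. The divergence of this right-hand
side is invariant under rotations of the $(x_1,x_2)$-plane and odd in $x_2$,
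hence zero. Using the scalings \eqref{scal} below, add up disjointly supported
copies of $V$ whose data have masses $m_i=1/(i\log^2(i+1))$ and whose gradients
have rapidly increasing sizes $\Lambda_i$. The sum is a SOLA with
$\Lambda_i^{s_o}|\{|Du|>c\Lambda_i\}|\ge c\,m_i^\gamma$, and
$\sum m_i^{\gamma\theta}=\infty$.

We leave open the borderline $\theta=\frac1\gamma$ in Theorem~\ref{bb}, and we
claim no characterization for $s_o<s<p$.

\subsection{Novelty and significance}
The parabolic Calder\'on--Zygmund theory for $s>p$ is due to Acerbi and
Mingione \cite{AM}, who treated \eqref{dec} with $g=0$. Lebesgue data are
treated in \cite{ABDM,AnM}. These results give sufficient conditions. As
pointed out in \cite{ABDM}, the elliptic reduction to divergence form by
Bogovski\u\i's operator does not carry over. Theorem~\ref{above} shows that a
time derivative is the only term that has to be added. Its proof is short and
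rests on \cite{AM}. The device of subtracting $g$ comes from the theory of
diffuse measures \cite{DPP}.

Below $p$ much less is known. The theory of very weak solutions \cite{KL}
covers exponents close to $p$, and already in the elliptic case such solutions
may have infinite energy \cite{CT}. For equations with measure data,
$Du\in L^s$ for $s<s_o$ goes back to \cite{BG,BDGO}. Weak-type bounds are in
\cite{AMST,Ba}, and pointwise potential bounds in \cite{KM}; see also
\cite{DKM} for recent elliptic endpoint results. All these measure data
estimates are expressed through $|\sff|$ and cannot detect cancellation. The
implication (c)$\Rightarrow$(a) with $g=0$ says that the conclusion of
\cite{AM} holds at the exponent $s_o<p$ when the datum is a measure, with no
regularity of $\sfa$.

That a constraint can restore an $L^1$ estimate was discovered by Bourgain and
Brezis \cite{BB} for linear elliptic systems. General constraints were treated
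in \cite{VS}, optimal Lorentz spaces in \cite{HS,St}, and anisotropic versions
in \cite{St2}. These arguments use duality or superposition. We know of no
earlier result of this kind for degenerate or singular parabolic systems.

\subsection{Strategy of proof}
The modulus $|u|$ solves a scalar equation with a sink $\nu\ge0$, which records
the loss of mass where different directions of $u$ meet. The measure
$\mu=|\sff|+\nu$ is locally finite. A counting argument shows that, at all but
a few scales, the mass of $\mu$ in a large cylinder essentially sits in one
tiny core. This distinction between scales where mass splits and scales where
it stays concentrated is inspired by the linear theory in \cite{ASW,St}.

After the time of the core, $u$ nearly solves a homogeneous Cauchy problem with
concentrated initial values. If these have $L^1$ norm $m$, then $u$ contributes
at most $Cm^\gamma$ to the corresponding level of $|Du|$. The key point,
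Lemma~\ref{ann}, is that $m$ is controlled by the \emph{net} mass of the core.
Otherwise some component of $u$ takes both signs. The two signs must then meet,
by expansion of positivity, and this would charge $\nu$ outside the core.

\section{Notation, definitions and tools}
\subsection{Notation}
Except in Lemma~\ref{am} and Section~\ref{sec:above}, we assume
$p>2-\frac1{N+1}$. Constants $C$ depend only on $N,k,p,C_o,C_1$, and on
$\theta$ and $\mathbb L$ where these occur. Constants $C_M$ may also depend on
$M$. We omit Lebesgue measure from integrals. Put
\[
 p_1=\max\{1,p-1\},\qquad b=p-1+\tfrac pN,\qquad
 \varphi(x)=\min\{1,(2-|x|)_+\}.
\]
Then $\kappa>1$, $p_1<\min\{s_o,b\}$ and $N+\kappa=Nb=(N+1)s_o$. The sets
$K_\rho(z)$ are the balls of the doubling metric
$\max\{|x-x'|,|t-t'|^{1/\kappa}\}$, and $K_\rho=K_\rho(0)$. The class of
systems \eqref{sys} is invariant under the two scalings
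\begin{equation}\label{scal}
 u\mapsto\rho^Nu(\rho x,\rho^\kappa t),\qquad u\mapsto R^{-1}u(Rx,R^2t).
\end{equation}
The first preserves the mass of $\sff$, and the second divides it by $R^{N+1}$.

With $\lambda_j=\rho_j^{-N-1}$ and $G\ge0$, let
\[
 X_j[G;U]=\lambda_j^{s_o-p_1}\iint_U(G-\lambda_j)_+^{p_1}.
\]
The first scaling with $\rho=\rho_j$ turns $X_j[|Du|;\cdot]$ and $Y_j$ into
$X_0$ and $Y_0$. If $d_j=\lambda_j^{s_o}|U\cap\{G>\lambda_j\}|$, then
$d_{j+1}\le CX_j$ and $X_j\le C\sum_{i\ge j}2^{-(s_o-p_1)(i-j)}d_i$. Hence
\begin{equation}\label{lor}
 \sum_{j\in\mathbb Z}X_j[G;U]^\theta\approx
 \|G\|_{L^{s_o,\theta s_o}(U)}^{\theta s_o}.
\end{equation}
For bounded $U$, only large $j$ matter for finiteness.

\subsection{Notion of solutions}
\begin{definition}\label{def}
For $\sff\in L^1_\loc$, a \emph{weak solution} is a map
$u\in C^0(L^2_\loc)\cap L^p_\loc(W^{1,p}_\loc)$ satisfying \eqref{sys} in the
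sense of distributions. For a Radon measure $\sff$, a \emph{SOLA} is a limit in
$L^{p_1}_\loc(W^{1,p_1}_\loc)$ of weak solutions whose right-hand sides
converge to $\sff$ locally weakly$^*$ as measures.
\end{definition}

Every weak solution is a SOLA, and every SOLA is a distributional solution. No
cancellation is required of the approximating data. We do not discuss
existence; for equations see \cite{BG,BDGO}.

\subsection{Tools}
For a weak solution $u$ we write
\[
 w=|u|,\qquad \sfn=u/w,\qquad \omega=\sfa|Du|^{p-2},\qquad
 \Gamma=\big(|Du|^2-|Dw|^2\big)^{1/2}.
\]
Undefined expressions are set to zero. Recall that $Du=0$ a.e.\ on $\{u=0\}$.
Let $\mathcal L[P]=\partial_tP(u)-\Div(\omega D[P(u)])$. If $P\in C^2(\R^k)$
has bounded first and second derivatives, mollifying \eqref{sys} in space-time
gives
\[
 \mathcal L[P]=\sff\cdot P'(u)-\omega\sum\nolimits_iP''(u)[D_iu,D_iu].
\]
We need three consequences. First, by mollification of $P$,
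\begin{equation}\label{cvx}
 \mathcal L[P]\le\operatorname{Lip}(P)|\sff|
 \quad\text{if $P$ is convex, Lipschitz, and $C^1$ away from $0$.}
\end{equation}
Second, taking $P(\xi)=(\eps^2+|\xi|^2)^{1/2}$ and using Fatou's lemma, we find
a Radon measure $\nu$ with
\begin{equation}\label{kato}
 \partial_tw-\Div(\omega Dw)=\sff\cdot\sfn-\nu,\qquad
 \nu\ge\omega\Gamma^2/w\ge0 .
\end{equation}
We put $\mu=|\sff|+\nu$; it scales like $\sff$. Third, if $h$ vanishes near $0$
and $h',h''$ are bounded, then
\begin{equation}\label{ren}
 \partial_th(w)-\Div\big(h'(w)\omega Dw\big)+h''(w)\omega|Dw|^2
 +h'(w)\frac{\omega\Gamma^2}w=h'(w)\,\sff\cdot\sfn .
\end{equation}
This holds for $h\in C^2$, and by approximation for piecewise linear $h'$.

Next we state the qualitative content of the expansion of positivity; see
\cite[Chapter~4, Propositions 2.1, 4.1, 5.1]{DGV} for $p=2$, $p>2$ and $p<2$.

\begin{lemma}\label{exp}
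Let $0\le v\in C^0(L^2_\loc)\cap L^p_\loc(W^{1,p}_\loc)$ solve
$\partial_tv=\Div\Theta$ in $\R^N\times(0,\infty)$, where
$\Theta\cdot Dv\ge C^{-1}|Dv|^p$ and $|\Theta|\le C|Dv|^{p-1}$. Suppose that
$|B_2\cap\{v(\cdot,t_1)\ge\ell\}|\ge\ell$ for some $t_1,\ell>0$. Then $v>0$
a.e.\ in $B_2\times I$, for a nonempty open interval $I$ depending only on
$N,p,C,t_1,\ell$.
\end{lemma}

The following is the main theorem of \cite{AM}. We write
$Q_\rho=B_\rho\times(-\rho^2,\rho^2)$.

\begin{lemma}\label{am}
Let $p>\frac{2N}{N+2}$, $s>p$ and $\sfa\in\mathrm{VMO}$. Let
$v\in C^0(L^2_\loc)\cap L^p_\loc(W^{1,p}_\loc)$ solve \eqref{sys} with
right-hand side $\Div(|H|^{p-2}H)$, where $H\in L^s_\loc$. Then
$Dv\in L^s_\loc$. If the domain contains $\overline{Q_1}$ and
$\iint_{Q_1}(|Dv|^p+|H|^s)\le|Q_1|$, then
$\iint_{Q_{1/2}}|Dv|^s\le C(N,k,p,C_o,C_1,s,\mathsf v)$.
\end{lemma}

Finally, a finite measure can split at only few scales.

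\begin{lemma}\label{count}
Let $\mu\ge0$ be a measure of mass at most $M$ on $\R^{N+1}$, and let
$0<r\le1\le L$. For $j\ge0$ let $\mathcal Z_j$ be an $L\rho_j$-separated set,
and for $z\in\mathcal Z_j$ put
\[
 \sigma_j(z)=\inf_{z_*\in\R^{N+1}}
 \mu\big(K_{8L\rho_j}(z)\setminus K_{r\rho_j}(z_*)\big).
\]
Then for all $\eta>0$,
\[
 \#\Big\{j:\sum_{z\in\mathcal Z_j}\sigma_j(z)^\gamma>\eta\Big\}
 \le CM\eta^{-1/\gamma}\log\frac{2L}r.
\]
\end{lemma}

\begin{proof}
We first show that at most $A/m$ pairs $(j,z)$ satisfy $\sigma_j(z)>m$, where
$A=CM\log(2L/r)$. Let $J$ be the least integer with $2^J\ge32L/r$. Split the
corresponding balls $B=K_{8L\rho_j}(z)$ into $CJ$ families such that, in each
family, all generations $j$ are congruent modulo $J$ and the doubled balls of
one generation are disjoint. Consider a finite part of one family. Starting
with the smallest balls, let $\hat B$ be the union of $B$ and all sets
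$\hat B'$ of later generations that meet $B$.

By induction $\hat B\subset2B$. Again by induction, a set $\hat B''$ of a later
generation that meets $\hat B$ is contained in it. Indeed, either $\hat B''$
meets $B$, or it meets one of the sets $\hat B'$ above and is then nested with
it. So the sets $\hat B$ form a forest.

Each child of $\hat B$ lies in a ball of radius $r\rho_j$. If $\hat B$ has at
most one child, the part of $\hat B$ outside its children therefore has measure
greater than $m$. These parts are disjoint, so there are at most $M/m$ such
vertices. The remaining vertices are fewer than the leaves. This proves the
claim.

Now take $m=\eta^{1/\gamma}$. At most $A/m$ indices $j$ have some
$\sigma_j(z)>m$. The sum of $\sigma_j(z)^\gamma$ over all pairs with
$\sigma_j(z)\le m$ is at most $\gamma A\int_0^m\xi^{\gamma-2}d\xi\le
CAm^{\gamma-1}$. By Chebyshev's inequality, at most $CA/m$ further indices have
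to be counted.
\end{proof}

\section{A priori estimates}
The first lemma is a localized form of the truncation estimates of \cite{BG}.

\begin{lemma}\label{trunc}
Let $u$ be a weak solution and $\tau\ge0$. Let
$\zeta\colon\R^N\times[t_1,t_2]\to[0,1]$ be Lipschitz, with compact support in
the domain of $u$. Suppose that
\begin{equation}\label{m}
\begin{split}
 m\ge{}&\int\zeta(w-\tau)_+\Big|_{t=t_1}+\iint\zeta|\sff|\\
 &+\iint_{\{w>\tau\}}\big(w|\partial_t\zeta|+|Du|^{p-1}|D\zeta|
 +w^{p-1}|D\zeta|^p\big).
\end{split}
\end{equation}
Then for all $\lambda,\ell>0$ with $\ell\ge4\tau$,
\begin{gather}
 \sup_t\int\zeta(w-\tau)_+
 +\frac1\ell\iint_{\{2\tau<w<\ell\}}\zeta|Du|^p\le Cm,\label{t1}\\
 |\{\zeta=1,\ w\ge\ell\}|\le Cm^{1+p/N}\ell^{-b},\label{t2}\\
 |\{\zeta=1,\ w>2\tau,\ |Du|>\lambda\}|
 \le C\big(m^\gamma\lambda^{-s_o}+\tau m\lambda^{-p}\big).\label{t3}
\end{gather}
\end{lemma}

\begin{proof}
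The case $\tau=0$ follows by letting $\tau\downarrow0$, so let $\tau>0$. Test
\eqref{ren} with $\zeta$, where $h(0)=0$ and
$h'(w)=\min\{(w-\tau)_+/\ell,1\}$ for an arbitrary $\ell>0$. On
$\{2\tau<w<\ell\}$ we have $h''=1/\ell$ and $h'/w\ge1/(2\ell)$. This bounds the
second term in \eqref{t1}. Letting $\ell\downarrow0$ bounds the first.

For $\ell\ge4\tau$ put $v=\zeta(\min\{w,\ell\}-\ell/2)_+$. Then
$\sup_t\int v\le Cm$ and $\iint|Dv|^p\le C\ell m$. The Gagliardo--Nirenberg
inequality \cite[Chapter~I, Proposition~3.1]{DiB} gives
$\iint v^{p(N+1)/N}\le C\ell m^{1+p/N}$, which implies \eqref{t2}. Consequently
the left-hand side of \eqref{t3} is at most
$C\ell m\lambda^{-p}+Cm^{1+p/N}\ell^{-b}$. Choose
$\ell=4\tau+(m\lambda^N)^{1/(N+1)}$.
\end{proof}

The second lemma says that initial values of nearly zero mean lose a definite
part of their mass.

\begin{lemma}\label{ann}
For every $C_*$ there is $\delta=\delta(N,k,p,C_o,C_1,C_*)\in(0,\frac12)$ with
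the following property. Let $u$ be a weak solution near the closure of
$\mathcal Q=B_{1/\delta}\times(0,1/\delta)$ such that
\[
 \sup_{0<t<1/\delta}\int_{B_{1/\delta}}(w-1)_+\le C_*,\qquad
 \sup_{\lambda\ge1}\lambda^{s_o}|\mathcal Q\cap\{|Du|>\lambda\}|\le C_*,
\]
and $\int\varphi w(\cdot,0)\ge\frac12$. Then
$\mu(\mathcal Q)+\big|\int\varphi u(\cdot,0)\big|\ge\delta$.
\end{lemma}

\begin{proof}
Suppose that $u_i$, with coefficients $\sfa_i$, violates the assertion for
$\delta=1/i$.

\emph{Step 1: Compactness.} On each cylinder $B_R\times(0,R)$, the maps $u_i$
are bounded in $L^\infty(L^1)$, and $|Du_i|^{p_1}$ is bounded in $L^\beta$ for
some $\beta>1$. By Poincar\'e's inequality, so is $w_i^{p_1}$. Moreover,
$\partial_tu_i$ is bounded in $L^1(H^{-N-1})$. By \cite[Corollary~4]{Si}, along
a subsequence $u_i\to u$ in $L^1$ and a.e. Also $Dw_i\rightharpoonup Dw$ and
$\Theta_i:=\omega_iDw_i\rightharpoonup\Theta$ in $L^\beta$, where $w=|u|$.
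Testing \eqref{sys} and \eqref{kato} with $\varphi$, we get for a.e.\ $t<1$
\begin{equation}\label{init}
 \int\varphi w(\cdot,t)\ge\tfrac12-Ct^{1-1/\beta},\qquad
 \Big|\int\varphi u(\cdot,t)\Big|\le Ct^{1-1/\beta},
\end{equation}
with $C$ depending also on $C_*$. By \eqref{t1} with $\tau=0$,
\begin{equation}\label{low}
 \iint_{S\cap\{w_i<\ell\}}|Du_i|^p\le C_S\,\ell
 \qquad\text{for compact $S$ and all $\ell>0$.}
\end{equation}
Hence, locally, $Du_i\to0$ in measure on $\{w=0\}$, so that $Dw_i\to0$ and
$\Theta_i\to0$ in $L^1$ there. It also follows that $Dw\in L^p$ and
$\Theta\in L^{p'}$ locally on each set $\{w<\ell\}$.

\emph{Step 2: The equation for $w$.} Let $\mathcal H$ be the class of
$h\in C^2[0,\infty)$ with $h''$ compactly supported in $(0,\infty)$. Since
$\mu_i\to0$, \eqref{kato} and \eqref{ren} give for $h\in\mathcal H$
\begin{equation}\label{Th}
 h''(w_i)\,\Theta_i\cdot Dw_i\to
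 T_h:=-\partial_th(w)+\Div\big(h'(w)\Theta\big)
\end{equation}
in distributions. In particular $\partial_tw=\Div\Theta$. We claim that
\begin{equation}\label{limren}
 T_h=h''(w)\,\Theta\cdot Dw .
\end{equation}
Let $g\in\mathcal H$ be concave, equal to the identity on $[0,\ell]$ and
constant on $[2\ell,\infty)$. By \eqref{Th}, $-T_g$ is a nonnegative measure.
As $\ell\to\infty$ it tends to zero in distributions, hence locally in mass.
The equation $\partial_tg(w)-\Div(g'(w)\Theta)=-T_g$ has its gradient in $L^p$
and its flux in $L^{p'}$. Mollify it and multiply by $h'$ of the mollified
$g(w)$. For $\ell$ beyond the support of $h''$, this gives in the limit
\[
 \big|\partial_th(g(w))-\Div\big(h'(g(w))g'(w)\Theta\big)
 +h''(w)\Theta\cdot Dw\big|\le\|h'\|_\infty(-T_g).
\]
Letting $\ell\to\infty$ proves \eqref{limren}.

Next, we have
$|Dw_i|^p+|\Theta_i|^{p'}\le C(\Theta_i\cdot Dw_i+\omega_i\Gamma_i^2)$.
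Multiply by $h''(w_i)$ with convex $h\in\mathcal H$. The last term then tends
to zero in $L^1_\loc$ by \eqref{kato}. Weak lower semicontinuity, \eqref{Th}
and \eqref{limren} yield
\begin{equation}\label{struct}
 |Dw|^p+|\Theta|^{p'}\le C\,\Theta\cdot Dw
\end{equation}
a.e.\ on $\{w>0\}$. On $\{w=0\}$ both sides vanish.

\emph{Step 3: $w$ has locally finite energy.} Let $W=1+w$, and let $\alpha>0$
satisfy $W^{\alpha+p_1}\in L^1_\loc$. By Step~1, small $\alpha$ do. For
$\ell>1$ define $h(0)=0$ and
\[
 h'(w)=W^\alpha\ \text{ if }W\le\ell,\qquad
 h'(w)=\ell^\alpha\big(2-(\ell/W)^{\frac\alpha{p-1}}\big)\ \text{ if }W>\ell.
\]
Since $h'$ is bounded and $\Theta\cdot Dw\ge0$, identity \eqref{limren} extends
to this $h$ by monotone approximation of $h''$, and its right-hand side is
locally integrable. Uniformly in $\ell$ we have
$h\le C_\alpha W^{\alpha+1}$ and
$(h')^p\le C_\alpha(h'')^{p-1}W^{\alpha+p-1}$. Test with the $p$-th power of a
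cut-off function, use \eqref{struct} and Young's inequality, and let
$\ell\to\infty$. This gives $W\in L^\infty_\loc(L^{\alpha+1}_\loc)$ and
$W^{\alpha-1}|Dw|^p\in L^1_\loc$. By the Gagliardo--Nirenberg inequality,
$W^{\alpha+b}\in L^1_\loc$. So $\alpha$ can be increased by $b-p_1>0$. After
finitely many steps $\alpha\ge1$, and
$w\in L^\infty_\loc(L^2_\loc)\cap L^p_\loc(W^{1,p}_\loc)$.

\emph{Step 4: The directions decouple.} Let $\psi\in C^2(S^{k-1})$ and
$P(\xi)=|\xi|\psi(\xi/|\xi|)$. For large $\Lambda$, both functions
$\Lambda|\xi|\pm P(\xi)$ are convex. By \eqref{cvx} and \eqref{kato},
\[
 \big|\partial_tP(u_i)-\Div\big(\omega_iD[P(u_i)]\big)\big|\le C_\psi\mu_i .
\]
Moreover $|D[P(u_i)]-\psi(\sfn_i)Dw_i|\le C_\psi\Gamma_i$. By \eqref{kato},
$\omega_i\Gamma_i^2\to0$ locally in measure, and therefore so do $\Gamma_i$ and
$\omega_i\Gamma_i$. For $p\ge2$ this follows from
$\Gamma_i^p\le C\omega_i\Gamma_i^2$. For $p<2$ it follows from
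$\Gamma_i^2\le C\omega_i\Gamma_i^2|Du_i|^{2-p}$ and
$\omega_i\Gamma_i\le C\Gamma_i^{p-1}$. By Step~1 the convergence holds in
$L^1_\loc$. Since $\sfn_i\to\sfn$ a.e.\ on $\{w>0\}$, we obtain
\[
 D\big(w\psi(\sfn)\big)=\psi(\sfn)Dw,\qquad
 \partial_t\big(w\psi(\sfn)\big)=\Div\big(\psi(\sfn)\Theta\big).
\]
By dominated convergence these identities extend to indicator functions $\psi$
of open hemispheres. By \eqref{struct} and Step~3, Lemma~\ref{exp} therefore
applies to each function
\[
 v_l^\pm=w\,\mathbf 1_{\{\pm u^l>0\}},\qquad l=1,\dots,k.
\]
Their continuity in time follows as usual from
$\partial_tv_l^\pm\in L^{p'}_\loc(W^{-1,p'}_\loc)$.

\emph{Step 5: Contradiction.} By \eqref{init}, for a.e.\ small $t_1$,
\[
 \sum_l\Big|\int\varphi u^l(\cdot,t_1)\Big|<\int\varphi w(\cdot,t_1)
 \le\sum_l\int\varphi|u^l(\cdot,t_1)|.
\]
So some component $u^l(\cdot,t_1)$ takes both signs on subsets of $B_2$ of
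positive measure. Lemma~\ref{exp} applies to $v_l^+$ and $v_l^-$ with the same
$t_1$ and $\ell$. Both are then positive a.e.\ on the same cylinder, although
$v_l^+v_l^-=0$.
\end{proof}

\section{Proof of the endpoint estimate}
We treat two situations in parallel.
\begin{itemize}
\item[(A)] $u$ is a weak solution near $\overline{K_4}$ and
$\iint_{K_4}(|\sff|+|u|^{p_1}+|Du|^{p_1})\le M$. Here $\mu=|\sff|+\nu$.
\item[(B)] $\sff$ is a measure with $|\sff|(K_4)\le M$. Either \eqref{dec}
holds and $G:=|Dg|+|F|\in L^{p_1}(K_4)$, or $\mathbb L\sff=0$ with $\mathbb L$
cocanceling and $G:=0$. Here $\mu=|\sff|$.
\end{itemize}

\begin{proposition}\label{prop}
Let $\theta>\frac1\gamma$. In situations \textup{(A)} and \textup{(B)},
respectively,
\begin{align}
 \sum_{j\ge0}\big(X_j[|Du|;K_1]-CY_j(K_2)\big)_+^\theta&\le C_M,\label{PA}\\
 \sum_{j\ge0}\big(Y_j(K_1)-CX_j[G;K_2]\big)_+^\theta&\le C_M.\label{PB}
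\end{align}
\end{proposition}

\subsection{Choice of parameters}
Let $0<\eps\le\eps_o$, where $\eps_o$ is small depending on the data and on
$M$. Put
\[
 \tau=\eps^3,\qquad L=\eps^{-3b-2},\qquad r=\eps^{a},
\]
with $a=a(N,p)\ge3$ fixed below. Fix $j$ with $8L\rho_j\le1$ and apply the
first scaling in \eqref{scal} with $\rho=\rho_j$, keeping the notation. The set
$K_3$ becomes $\Omega=K_{3/\rho_j}$. In both situations $\mu(\Omega)\le C_M$;
in (A) this follows by testing \eqref{kato} before scaling.

In (A), Lemma~\ref{trunc} with $\tau=0$ gives on $K_3$, for all
$\ell,\lambda>0$,
\begin{equation}\label{glob}
 \ell^b|\{w>\ell\}|+\lambda^{s_o}|\{|Du|>\lambda\}|
 +\frac1\ell\iint_{\{w<\ell\}}|Du|^p\le C_M.
\end{equation}
These bounds are invariant under the scaling, so they hold on $\Omega$. Let
$V=w+w^{p-1}+|Du|+|Du|^{p-1}$. By \eqref{glob},
$\iint_SV\le C_M|S|^{\alpha}$ for $S\subset\Omega$ with $|S|\le1$, where
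$\alpha=\alpha(N,p)>0$. We choose $a$ with
$(L^Nr^\kappa)^\alpha\le\eps^{p+3}$. Then
\begin{equation}\label{err}
 \iint_{\Omega\cap\{w>\tau\}}V\le C_M\tau^{-b}\le\eps L,\qquad
 \iint_SV\le\eps^{p+2}
\end{equation}
for every slab $S=B_{5L}(x)\times(t-r^\kappa,t+r^\kappa)\subset\Omega$.

In particular, the last integral in \eqref{m} is at most $\eps$ if
$|D\zeta|,|\partial_t\zeta|\le1/L$. Moreover, whenever \eqref{m} holds in
$\Omega$ with $m\ge\eps$, we infer from \eqref{t3} and \eqref{glob} that for
$\lambda\ge1$
\begin{equation}\label{weak}
 |\{\zeta=1,\ |Du|>\lambda\}|\le Cm^\gamma\lambda^{-s_o},\qquad
 \iint_{\{\zeta=1\}}(|Du|-1)_+^{p_1}\le Cm^\gamma .
\end{equation}
Here we used $\tau(m+C_M)\le2m^\gamma$.

Let $\mathcal Z$ be a maximal $L$-separated subset of $K_{1/\rho_j}$. The balls
$K_L(z)$, $z\in\mathcal Z$, cover this set. The balls $K_{8L}(z)$ lie in
$K_{2/\rho_j}$ and have bounded overlap. In the next two subsections we fix
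$z\in\mathcal Z$ and an arbitrary point $z_*$, and write
\[
 \sigma=\mu\big(K_{8L}(z)\setminus K_r(z_*)\big).
\]

\subsection{The upper bound on one cylinder}
In situation (A) we claim that
\begin{equation}\label{up}
 \iint_{K_L(z)}(|Du|-1)_+^{p_1}
 \le C\iint_{K_{8L}(z)}|\sff(K_1(y))|^\gamma dy+C(\sigma+\eps)^\gamma.
\end{equation}
If $z_*\notin K_{3L}(z)$, this follows from \eqref{weak} with $m=\sigma+\eps$
and a cut-off function between $K_L(z)$ and $K_{2L}(z)$.

Otherwise we translate $z_*$ to the origin. Then $K_L(z)\subset K_{4L}$ and
$K_{5L}\subset K_{8L}(z)$. For $y\in K_{1/2}$ we have
$|\sff(K_r)|\le|\sff(K_1(y))|+\sigma$. So it suffices to prove
\begin{equation}\label{up2}
 \iint_{K_{4L}}(|Du|-1)_+^{p_1}\le C\Delta^\gamma,\qquad
 \Delta:=|\sff(K_r)|+\sigma+\eps .
\end{equation}
Let $\zeta$ be a cut-off function of product form between $K_{4L}$ and
$K_{5L}$, with derivatives at most $1/L$. Put $t_o=r^\kappa$ and
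\[
 m=\int\zeta(w-\tau)_+\Big|_{t=t_o}+\sigma+\eps .
\]
By \eqref{t1} on the whole time interval, $m\le C_M$. For $t\le-t_o$, condition
\eqref{m} holds with $\sigma+\eps$ in place of $m$. For $t\ge t_o$ it holds
with $m$. Applying \eqref{weak} on these two intervals, and \eqref{err} on the
slab between them, we bound the integral in \eqref{up2} by $Cm^\gamma$. We also
get from \eqref{t1}
\begin{equation}\label{before}
 \int\zeta(w-\tau)_+\Big|_{t=-t_o}\le C\Delta,\qquad
 \sup_{t\ge t_o}\int\zeta(w-\tau)_+\le Cm .
\end{equation}

It remains to show that $m\le C\Delta$. Let $R=m^{1/(N+1)}$, so that
$\eps\le R\le C_M$, and put $\varphi_R=\varphi(\cdot/R)$. On the slab
$|t|\le t_o$, the function $\zeta-\varphi_R$ takes values in $[0,1]$, is
independent of time and vanishes on $K_r$. Its gradient is at most $1/\eps$. By
\eqref{err} and \eqref{before}, it satisfies \eqref{m} with $C\Delta$ in place
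of $m$. Thus \eqref{t1} bounds $\int(\zeta-\varphi_R)(w-\tau)_+$ at time $t_o$
by $C\Delta$, whence
\begin{equation}\label{mass}
 \int\varphi_Rw(\cdot,t_o)\ge m-C\Delta .
\end{equation}
On the other hand, test \eqref{sys} on the slab with $\varphi_R$. Using
\eqref{err}, \eqref{before} and $\tau|B_{2R}|\le\eps$, we find
\begin{equation}\label{net}
 \Big|\int\varphi_Ru(\cdot,t_o)\Big|
 \le\int\varphi_Rw(\cdot,-t_o)+|\sff(K_r)|+\sigma+C\eps\le C\Delta .
\end{equation}

We may assume that $C\Delta\le m/2$ in \eqref{mass}. Consider
$\tilde u(x,t)=R^{-1}u(Rx,t_o+R^2t)$. This scaling divides masses by
$R^{N+1}=m$ and space-time volumes by $R^{N+2}=m^\gamma$. By \eqref{weak},
\eqref{before}, \eqref{mass} and $\tau\le R$, the map $\tilde u$ satisfies the
hypotheses of Lemma~\ref{ann}, with $C_*$ and hence $\delta$ depending only on
the data. For small $\eps_o$ the cylinder $\mathcal Q$ indeed corresponds to a
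subset of $K_{4L}\cap\{t>t_o\}$, because $R\le C_M$. That lemma and \eqref{net}
give $\delta\le(\sigma+C\Delta)/m$. This proves \eqref{up2} and \eqref{up}.

\subsection{The lower bound on one cylinder}
In situation (B) we claim that
\begin{equation}\label{down}
 \iint_{K_L(z)}|\sff(K_1(y))|^\gamma dy
 \le C\iint_{K_{8L}(z)}(G-1)_+^{p_1}+C(\sigma+\eps)^\gamma .
\end{equation}
By Fubini's theorem, the part of $\sff$ outside $K_r(z_*)$ contributes at most
$C\sigma^\gamma$. This settles the case $z_*\notin K_{3L}(z)$. Otherwise
translate $z_*$ to the origin and put $m=|\sff(K_r)|$. Except for $y$ in a set
of measure $Cr$, the ball $K_1(y)$ contains $K_r$ or misses it. So the
left-hand side of \eqref{down} is at most $C(m^\gamma+\sigma^\gamma)+C_Mr$, and
$C_Mr\le\eps^\gamma$. It remains to estimate $m$, and we may assume $m\ge\eps$.

Suppose first that \eqref{dec} holds. Fix $\psi\in C_0^\infty(B_2)$ with
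$\psi=1$ on $B_1$ and $\int\psi=0$, and $\chi\in C_0^\infty(-2,2)$ with
$\chi=1$ on $[-1,1]$. Let $R^{N+1}=cm$ and $\phi=\psi(x/R)\chi(t/R^2)$. For
small $\eps_o$ we have $\phi=1$ on $K_r$, and
$S=B_{2R}\times(-2R^2,2R^2)\subset K_{8L}(z)$. Since $\psi$ has mean zero,
Poincar\'e's inequality on time slices gives
\[
 m-C\sigma\le\Big|\int\phi\,d\sff\Big|\le\frac CR\iint_S(G+G^{p-1})
 \le CR^{N+1}+\frac CR\iint_S(G-1)_+^{p_1}.
\]
Choose $c$ with $Cc\le\frac14$. Then either $m\le4C\sigma$, or
$m^\gamma\le C\iint_S(G-1)_+^{p_1}$.

If $\mathbb L\sff=0$, we use the polynomial test functions of \cite{VS}. A unit
vector $e\in\R^k$ can be written as $e=\sum_\alpha L_\alpha^Te_\alpha$ with
$|e_\alpha|\le C$. Let $P(x)=\sum_\alpha e_\alpha x^\alpha/\alpha!$, and let
$\zeta\in C_0^\infty(K_2)$ equal $1$ on $K_1$. The field
$\phi=\sum_\alpha L_\alpha^T\partial_x^\alpha(\zeta P)$ is bounded by $C$,
equals $e$ on $K_1$, and satisfies $\int\phi\cdot d\sff=0$. Hence
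$m\le C\sigma$. This proves \eqref{down} in both cases.

\subsection{Summation over cylinders and scales}
In \eqref{up} and \eqref{down} we take the infimum over $z_*$. This replaces
$\sigma$ by the quantity $\sigma_j(z)$ of Lemma~\ref{count}, formed with the
unscaled measure $\mu$ restricted to $K_3$. For $z\in\mathcal Z$ put
\[
 m_z=\mu(K_{8L}(z))+\frac1L\iint_{K_{2L}(z)\cap\{w>\tau\}}V,
\]
omitting the integral in situation (B). By bounded overlap and \eqref{err},
$\sum_zm_z\le C_M$.

At most $C_M/\eps$ points satisfy $m_z>\eps$. For these we use \eqref{up} or
\eqref{down}. Now let $m_z\le\eps$. In (B), the left-hand side of \eqref{down}
is at most $Cm_z^\gamma\le C\eps^{\gamma-1}m_z$. In (A), estimate \eqref{t3}
gives the same bound $C\eps^{\gamma-1}m_z$ for the part of the left-hand side
of \eqref{up} where $w>2\tau$. By \eqref{glob}, the whole set $\{w\le2\tau\}$
contributes at most $C_M\tau$.

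Let $e_j$ denote the positive part appearing in \eqref{PA} or \eqref{PB}.
Summing over $z$ and scaling back, we have shown that
\[
 e_j\le C\sum_z\sigma_j(z)^\gamma+C_M\eps^{\gamma-1}
 \qquad\text{whenever }2^j\ge8L.
\]
The numbers $e_j$ do not depend on $\eps$. Given $\eta\in(0,1]$, choose
$\eps=\eps_1\eta^{N+1}$ with $\eps_1\le\eps_o$ so small that the last term is
at most $\eta/2$. Then $\log(2L/r)\le C_M\log(2/\eta)$, and the same bound
holds for the number of $j$ with $2^j<8L$. Lemma~\ref{count} yields
\[
 \#\{j\ge0:e_j>\eta\}\le C_M\,\eta^{-1/\gamma}\log(2/\eta).
\]
Moreover $e_j\le C_M$, by \eqref{glob} in (A) and by Fubini's theorem in (B).
Since $\theta>\frac1\gamma$, it follows that $\sum_je_j^\theta\le C_M$. This
proves Proposition~\ref{prop}.\qed

\subsection{Conclusion of the proof}\label{concl}
In Theorem~\ref{main}, (a) implies (c) with $g=u$ and
$F=-\sfa^{1/(p-1)}Du$. For the other implications we may assume, by covering
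and scaling, that $K_4\Subset E_T$. Then \eqref{lor} and \eqref{PB} show that
(c) implies (b).

Let $u_i,\sff_i$ be the approximations of $u,\sff$. They satisfy (A) with a
common $M$, and $X_j[|Du_i|;K_1]\to X_j[|Du|;K_1]$ for each $j$. Along a
subsequence, $|\sff_i|$ converges weakly$^*$ to a measure. By Fubini's theorem,
this measure vanishes on $\partial K_{\rho_j}(z)$ for a.e.\ $z$. For such $z$
we have $\sff_i(K_{\rho_j}(z))\to\sff(K_{\rho_j}(z))$, so $Y_j(K_2)$ converges
too. By Fatou's lemma, \eqref{PA} holds for $u$. With \eqref{lor}, this shows
that (b) implies (a), and Theorem~\ref{main} is proved.

If $\mathbb L\sff=0$, then \eqref{PB} with $G=0$ gives (b). This proves the
first assertion of Theorem~\ref{bb}. Inequality \eqref{bbineq} is proved in
Section~\ref{ext}.\qed

\section{Proof of the characterization above $p$}\label{sec:above}
We prove Theorem~\ref{above}. Constants may now also depend on $s$ and
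$\mathsf v$. Necessity follows again with $g=u$. For sufficiency write
$A(\xi)=|\xi|^{p-2}\xi$ and $G=|Dg|+|F|$. The map $v=u-g$ solves
\begin{equation}\label{v}
 \partial_tv=\Div\big(\sfa A(Dv+Dg)+A(F)\big).
\end{equation}
Since $p>\frac{2N}{N+2}$, it follows that $v\in C^0(L^2_\loc)$. Thus $v$ solves
the system in Lemma~\ref{am}, with $H$ defined by
$A(H)=A(F)+\sfa(A(Dv+Dg)-A(Dv))$. For $p\le2$ we have $|H|\le CG$, and the
proof is complete. For $p>2$ we only have
\begin{equation}\label{H}
 |H|\le CG+C|Dg|^{\frac1{p-1}}|Dv|^{\frac{p-2}{p-1}},
\end{equation}
and the last term has to be absorbed.

We may assume $Q_2\Subset E_T$. Replace $g$ in \eqref{v} by mollifications
$g_i$, and let $v_i$ solve the resulting monotone problem in $Q_2$ with the
Cauchy--Dirichlet data of $v$. Testing with $v_i-v$ shows that $Dv_i\to Dv$ in
$L^p(Q_2)$. As $Dg_i$ is bounded, finitely many applications of \eqref{H} and
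Lemma~\ref{am} give $Dv_i\in L^s_\loc(Q_2)$. So it suffices to bound
$\iint_{Q_{1/2}}|Dv|^s$ in terms of $\iint_{Q_1}G^s$ and
$\mathcal E=1+\iint_{Q_1}|Dv|^p$, assuming that $Dv\in L^s(Q_1)$.

We use the stopping time of \cite{AM} at a single level. For
$\frac12\le r_1<r_2\le1$ put
\[
 I=\iint_{Q_{r_2}}|H|^s,\qquad
 \lambda=\frac{C\big(\mathcal E^{1/2}+I^{1/(s-p+2)}\big)}{(r_2-r_1)^{N+2}},
 \qquad \Phi=\frac{|Dv|^p}{\lambda^p}+\frac{|H|^s}{\lambda^s}.
\]
Consider the cylinders
$B_\rho(x)\times(t-\lambda^{2-p}\rho^2,t+\lambda^{2-p}\rho^2)$ with
$(x,t)\in Q_{r_1}$ and $\rho\le r_2-r_1$. They lie in $Q_{r_2}$. For large $C$,
the mean of $\Phi$ on them is less than $1$ when $\rho\ge(r_2-r_1)/10$. At
a.e.\ point of $Q_{r_1}\cap\{|Dv|>\lambda\}$ there is therefore a largest
radius at which this mean equals $1$.

Vitali's lemma selects disjoint such cylinders $S_i$ that cover this set, up to
a null set, when their radii are multiplied by $5$. When the radii are
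multiplied by $10$, the mean of $\Phi$ is at most $1$. Rescale such a tenfold
cylinder to $Q_1$ and divide the gradient by $\lambda$. This preserves the
system and does not increase $\mathsf v$, since $\lambda\ge1$. Lemma~\ref{am}
now gives
\[
 \iint_{Q_{r_1}}|Dv|^s\le\lambda^{s-p}\mathcal E+C\lambda^s\sum_i|S_i|
 \le C\lambda^{s-p}\mathcal E+CI .
\]
In $\lambda^{s-p}$ the quantity $I$ appears with the power
$\frac{s-p}{s-p+2}<1$. By Young's inequality, applied here and in \eqref{H},
there is $\beta>0$ with
\[
 \iint_{Q_{r_1}}|Dv|^s\le\frac12\iint_{Q_{r_2}}|Dv|^s+C\iint_{Q_1}G^s
 +\frac{C\mathcal E^\beta}{(r_2-r_1)^\beta}.
\]
The iteration lemma \cite[Lemma~6.1]{Gi} gives the required bound.\qed

\section{Extensions}\label{ext}
The endpoint estimate has a global form. Call $u$ a \emph{global SOLA of mass
at most $M$} if it is a SOLA in $\R^{N+1}$ whose approximations vanish for
$t\le0$, lie in $L^p(0,T;W^{1,p}(\R^N))$ for all $T$, and satisfy
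$\|\sff_i\|_{L^1}\le M$.

\begin{theorem}\label{global}
Let $p>2-\frac1{N+1}$ and $\frac1\gamma<\theta<\infty$. For such $u$, the
quantities
\[
 \mathcal X=\|Du\|_{L^{s_o,\theta s_o}(\R^{N+1})}^{\theta s_o},\qquad
 \mathcal Y=\sum_{j\in\mathbb Z}Y_j(\R^{N+1})^\theta
\]
satisfy $\mathcal X\le C\mathcal Y+C_M$ and $\mathcal Y\le C\mathcal X+C_M$. If
$\mathbb L\sff=0$ with $\mathbb L$ cocanceling, both are at most $C_M$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{trunc} to an approximation on $[0,T]$, with $\tau>0$ and
$\zeta=\varphi(x/L)$. The set $\{w>\tau\}$ has finite measure in this strip, so
\eqref{m} holds with $m=2M$ for large $L$. Let $L\to\infty$,
$\tau\downarrow0$ and $T\to\infty$. This gives the two weak-type bounds of
\eqref{glob} on $\R^{N+1}$. They are invariant under the first scaling in
\eqref{scal}. Hence, for every $\rho=2^J$, the rescaled approximations satisfy
(A) with $C_M$ in place of $M$.

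As in Section~\ref{concl}, estimates \eqref{PA} and \eqref{PB} hold for the
rescaled limit. Scaling back, they hold for $u$ with the sums taken over
$j\ge-J$ and with $K_{2^J},K_{2^{J+1}}$ in place of $K_1,K_2$. Let
$J\to\infty$ and use \eqref{lor}.
\end{proof}

Inequality \eqref{bbineq} is the case $\theta=1$, after normalizing
$\|\sff\|_{L^1}=1$ by the second scaling in \eqref{scal}. This completes the
proof of Theorem~\ref{bb}.

Theorem~\ref{global} also covers the homogeneous Cauchy problem with a finite
measure $u_o$ as initial datum, that is, $\sff=u_o\otimes\delta_{t=0}$. The
time integral in $Y_j$ can then be computed, and every global SOLA satisfies
\[
 Du\in L^{p-\frac N{N+1}}\big(\R^N\times(0,\infty)\big)
 \iff\sum_{j\in\mathbb Z}2^{jN}\int_{\R^N}
 \big|u_o(B_{2^{-j}}(x))\big|^{\frac{N+2}{N+1}}dx<\infty .
\]
The right-hand side contains neither $p$ nor $\sfa$. The admissible initial
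measures are thus the same as for the heat equation.

\end{document}
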